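\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\epsilon}
\newcommand{\pnf}{\mathcal{P}_n(\mathcal{F})}
\newcommand{\pnfind}{\mathcal{P}_n^{\rm ind}(\mathcal{F})}

\title{On the second-order term in Avoider-Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avoider and Enforcer alternately claim edges of $K_n$, and Avoider tries to keep her graph free of the members of a family $\F$ for as long as she can. Let $r+1\geq 3$ be the least chromatic number in $\F$ and let $t(n,r)$ be the Tur\'an number. Balogh and Martin proved that the game lasts $\frac12t(n,r)+o(n^2)$ rounds, whether subgraphs or induced subgraphs are forbidden.

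We prove that, for every finite family, the second term in the subgraph game is $\Theta(n+\ex(n,\F)-t(n,r))$. This fails for infinite families. For the induced game we obtain a power saving for every family, and we find the exact order of the second term for color-critical graphs, for many complete multipartite graphs, and in further cases. The second terms of the two games can have different orders.

The proof uses a balancing game, stability and a compression argument.
\end{abstract}

\section{Introduction}

In the \textbf{Avoider-Enforcer game} for a graph property $\mathcal{P}$, two players take turns claiming one free edge of $K_n$, with Avoider starting. Enforcer wins as soon as the graph of Avoider's edges has $\mathcal{P}$. The least number of rounds in which he can guarantee this is written $\tau_E(\mathcal{P})$. For a family $\F$ of graphs, $\pnf$ is the property of containing a member of $\F$, and $\pnfind$ is the property of containing one as an induced subgraph. We write $\ex(n,\F)$ for the largest number of edges in an $n$-vertex graph containing no member of $\F$, and $t(n,r)$ for the number of edges of the $r$-partite Tur\'an graph $T(n,r)$.

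The study of $\tau_E$ was begun by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}. They observed that
\begin{equation}\label{eq:trivial}
 \tfrac12\ex(n,\F)<\tau_E(\pnf)\leq\ex(n,\F)+1
\end{equation}
whenever Enforcer wins, and proved that Avoider can stay bipartite for $n^2/8+\Theta(n)$ rounds. Balogh and Martin \cite{BM} treated arbitrary families. If $\min\{\chi(F):F\in\F\}=r+1\geq2$, their theorem gives
\begin{equation}\label{eq:BM}
 \left\lfloor\tfrac12t(n,r)\right\rfloor\leq\tau_E(\pnf)\leq\tau_E(\pnfind)\leq\tfrac12t(n,r)+o(n^2).
\end{equation}
Their proof combines the game of JumbleG \cite{FKPS} with the Regularity Lemma. We know of no published improvement of the error term for $r\geq2$, even for the triangle. The purpose of this paper is to find its true order.

\subsection{Main Results}

Throughout, $r+1=\min\{\chi(F):F\in\F\}$, the number $n$ is large, and implied constants may depend on $\F$. A term $\Theta(\cdot)$ is always positive. The following notion goes back to Simonovits \cite{Sim}. See Allen \cite{Allen} for its use in error terms of extremal problems.

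\begin{definition}
The \textbf{decomposition family} $\M$ of $\F$ consists of the graphs obtained as follows: take $F\in\F$ and $S\subseteq V(F)$ with $\chi(F-S)\leq r-1$, and delete the isolated vertices of $F[S]$. (For $r=1$ the condition means $S=V(F)$.)
\end{definition}

Taking $S$ to be two color classes of an $(r+1)$-chromatic member shows that $\M$ always contains a bipartite graph.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite family with $r\geq2$. Then
$$ \tau_E(\pnf)-\tfrac12t(n,r)=\Theta\big(n+\ex(n,\M)\big)=\Theta\big(n+\ex(n,\F)-t(n,r)\big). $$
\end{theorem}

For example, the triangle game lasts $n^2/8+\Theta(n)$ rounds and the octahedron game lasts $n^2/8+\Theta(n^{3/2})$ rounds. The finiteness hypothesis cannot be dropped.

\begin{theorem}\label{thm:infinite}
For all $r\geq2$ and $0<\eta<1$ there is an infinite family $\F$ with least chromatic number $r+1$ such that $\ex(n,\F)=t(n,r)+O(n)$ but $\tau_E(\pnf)\geq\frac12t(n,r)+\Omega(n^{2-\eta})$.
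\end{theorem}

For the induced game we use a notion of Fox, Nenadov and Pham \cite{FNP}.

\begin{definition}
A graph is \textbf{$(c,q)$-sparse} if, for all vertex sets $S,T$ of size at least $q$, not necessarily disjoint, at most $(1-c)|S||T|$ pairs in $S\times T$ are adjacent. Let $\ex^*(n,\M)$ be the largest number of edges in a $(1/8,\lceil150\ln n\rceil)$-sparse graph with at most $n$ vertices and no induced member of $\M$.
\end{definition}

\begin{theorem}\label{thm:ind}
Let $\F$ be a finite family with $r\geq1$. Then
$$ \tau_E(\pnfind)\leq\tfrac12t(n,r)+O\big(n+\ex^*(n,\M)\big). $$
\end{theorem}

The next theorem makes this bound explicit and shows that it is sharp in several regimes, logarithms included. A graph is \textbf{split} if its vertex set is the union of a clique and an independent set.

\begin{theorem}\label{thm:sharp}
Let $\F$ be a finite family with $r\geq1$, and put $\sigma(n)=\tau_E(\pnfind)-\frac12t(n,r)$.
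\begin{itemize}
\item[(a)] If $r\geq2$ and $\chi(F-e)=r$ for some edge $e$ of some $F\in\F$, then $\sigma(n)=\Theta(n)$.
\item[(b)] If $\M$ contains a forest, then $\sigma(n)=O(n\log n)$. If in addition $\M$ contains no split graph, then $\sigma(n)=\Theta(n\log n)$.
\item[(c)] If $\M$ contains a bipartite graph with all degrees at most $d$ on one side, then $\sigma(n)=O(n^{2-1/d}(\log n)^{1/d})$.
\item[(d)] Let $d\geq2$ and $s\geq2^d(d!+4d)$. If $\F$ consists of the complete $(r+1)$-partite graph $K_{d,s,\ldots,s}$, then $\sigma(n)=\Theta(n^{2-1/d}(\log n)^{1/d})$.
\end{itemize}
\end{theorem}

Part (c) applies to any single $(r+1)$-chromatic member of a family, with $d$ the size of a color class. So the term $o(n^2)$ in \eqref{eq:BM} improves by a power of $n$ for every family, finite or not, including the bipartite case $r=1$.

Parts (b) and (d) show that Theorem~\ref{thm:main} is false for induced subgraphs. For two disjoint triangles, the subgraph game lasts $n^2/8+\Theta(n)$ rounds and the induced game lasts $n^2/8+\Theta(n\log n)$ rounds. For the graphs in (d), the second term of the subgraph game is $\Theta(n^{2-1/d})$.

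Section~\ref{sec:balance} describes Enforcer's strategy, and Section~\ref{sec:tools} collects the tools from extremal graph theory. The upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} gives Avoider's strategies and completes the proofs. Section~\ref{sec:conc} says what remains open.

\section{The balancing game}\label{sec:balance}

As in \cite{BM}, Enforcer keeps the position pseudo-random. We use the potential method of Erd\H{o}s and Selfridge, in the form familiar from discrepancy games \cite{AKSS,FKPS}. We need a bound that holds at all times and depends on the number of claimed elements of a set, rather than on its size, so we include the proof.

\begin{lemma}\label{lem:balance}
Let $X_1,\ldots,X_N$ be subsets of a finite board. Let $0<\mu_i\leq1/2$ and $p_i>0$, with $\sum p_i\leq1$. Two players alternately claim free elements. One of them, Balancer, whether moving first or second, can ensure that at all times and for all $i$
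$$ |x_i-y_i|\leq\mu_i(x_i+y_i)+\mu_i^{-1}\ln(3/p_i), $$
where $x_i$ and $y_i$ count the elements of $X_i$ owned by Balancer and by the opponent.
\end{lemma}

\begin{proof}
For $\theta\in\{1,-1\}$ put $w_{i,\theta}=p_i(1+\theta\mu_i)^{x_i}(1-\theta\mu_i)^{y_i}$, and let $\Phi$ be the sum of all these weights. For a free element $e$ put
$$ \psi(e)=\sum_{i:\,e\in X_i}\ \sum_{\theta}\theta\mu_iw_{i,\theta}. $$
Claiming $e$ changes $\Phi$ by $\psi(e)$ if Balancer does it, and by $-\psi(e)$ if the opponent does it.

Balancer always claims an element $e$ with the least value of $\psi$. For $e\in X_i$, this adds $\mu_i^2w_{i,\theta}\geq0$ to the term $\theta\mu_iw_{i,\theta}$, so no value of $\psi$ decreases. Hence this move and the reply together do not increase $\Phi$. Initially $\Phi\leq2$ and $\psi\equiv0$, so an opening move by the opponent leaves $\Phi$ unchanged. One move multiplies $\Phi$ by at most $3/2$. Thus $w_{i,\theta}\leq\Phi\leq3$ at all times. Take logarithms and use $\ln(1+z)\geq z-z^2$ for $|z|\leq1/2$.
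\end{proof}

Let $V=V(K_n)$. At any moment, $A$ is Avoider's graph, $B$ is Enforcer's graph and $\Gamma=A\cup B$. Put $g(v,w)=1$ if $vw\in A$, put $g(v,w)=-1$ if $vw\in B$, and put $g(v,w)=0$ otherwise. For $S,T\subseteq V$ let $g(S,T)=\sum_{v\in S,\,w\in T}g(v,w)$. From now on $q=\lceil150\ln n\rceil$.

\begin{lemma}\label{lem:strategy}
Fix an integer $f\geq2$ and $0<\eps\leq1/3$. For large $n$, Enforcer can maintain all of the following throughout the game.
\begin{itemize}
\item[\textbf{P1}] $e(B[S])\leq2e(A[S])+2n/\eps$ for every $S\subseteq V$.
\item[\textbf{P2}] Let $U\subseteq V$ and let $T_z\subseteq V\setminus U$ for $z\in U$. Suppose there is a list of at most $\lceil\eps^2|U|\rceil$ subsets of $V$ such that each $T_z$ is an intersection of at most $f$ sets from the list. Then
$$ \Big|\sum_{z\in U}g(\{z\},T_z)\Big|\leq2\eps|U|n+n/\eps. $$
\item[\textbf{P3}] $|g(S,T)|\leq8\eps|S|n+4n/\eps$ for all $S,T\subseteq V$.
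\item[\textbf{P4}] $A$ is $(1/8,q)$-sparse.
\end{itemize}
\end{lemma}

\begin{proof}
Enforcer plays as Balancer for three collections of edge sets, each with $\sum p_i\leq1/3$.

The first collection has, for each $S\subseteq V$, the set of edges inside $S$, with $\mu=\eps$ and $p=2^{-n}/3$. Then $(1-\eps)e(B[S])\leq(1+\eps)e(A[S])+n/\eps$, which gives P1.

The second consists of the sets $\{zw:z\in U,\ w\in T_z\}$ arising in P2. Let $u=|U|\geq1$ and $\ell=\lceil\eps^2u\rceil$. For a given $u$ there are at most $N_u=n^u2^{\ell n}n^{fu}$ such sets. Give each of them $\mu=\eps$ and $p=1/(3nN_u)$. Since $u\leq\ell/\eps^2$, we have $\ln(3/p)\leq\ell n$ for large $n$. So the sum in P2 has absolute value at most $\eps un+\ell n/\eps\leq2\eps un+n/\eps$.

With a list of one set, P2 gives $|g(S,T)|\leq2\eps|S|n+n/\eps$ for disjoint $S$ and $T$. For arbitrary $S$ and $T$ we have $g(S,T)=4\,\mathbb{E}\,g(S\cap R,T\setminus R)$, where $R$ is a uniformly random subset of $V$. This gives P3.

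The third collection has, for all $S,T$ of size $q$, the set $X$ of edges $vw$ with $v\in S$ and $w\in T$. Here $\mu=1/4$ and $p=n^{-2q}/3$. We have $2|X|+|S\cap T|\geq q^2$, so $|X|\geq q^2/3$. Avoider's lead in $X$ is at most $|X|/4+12q\ln n\leq|X|/2$, so she owns at most $3|X|/4$ of its edges. Hence at least $|X|/4+|S\cap T|\geq q^2/8$ pairs in $S\times T$ are non-adjacent in $A$. Averaging extends this to larger sets and gives P4.
\end{proof}

\section{Counting and stability}\label{sec:tools}

Property P3 says that $A$ resembles a random half of $\Gamma$. The standard counting argument therefore turns many copies of a graph in $\Gamma$ into an induced copy in $A$.

\begin{lemma}\label{lem:count}
Let $0<\beta,\rho\leq1$ and $0<\eps<\rho\beta2^{-f^2}/(13f^2)$, and assume P3. Let $H$ be a graph with at most $f$ vertices and let $J$ be a set of pairs of its vertices. For $x\in V(H)$ let $T_x\subseteq V$ have size at least $\eps^{-2}$, and assume that every pair in $J$ contains a vertex $y$ with $|T_y|\geq\beta n$. Choose $w_x\in T_x$ uniformly and independently, and assume that
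$$ \Pr\big(w_xw_y\in\Gamma\text{ for all }xy\in J\cap E(H)\big)\geq\rho. $$
Then there are distinct vertices $w_x\in T_x$ such that, for every $xy\in J$, we have $w_xw_y\in A$ if and only if $xy\in E(H)$.
\end{lemma}

\begin{proof}
For $xy\in J$, let $I_{xy}$ be the indicator that $w_xw_y$ has the required status in $A$. Put $c_{xy}=\frac12\mathbf{1}_\Gamma(w_xw_y)$ if $xy\in E(H)$, and $c_{xy}=1-\frac12\mathbf{1}_\Gamma(w_xw_y)$ otherwise. Then $I_{xy}=c_{xy}\pm\frac12g(w_x,w_y)$ and $\mathbb{E}\prod c_{xy}\geq2^{-f^2}\rho$.

Replace the factors $c_{xy}$ by $I_{xy}$ one at a time. Consider the step for $xy$, where $|T_y|\geq\beta n$, and fix all variables except $w_x$ and $w_y$. The product of the other factors is then a function of $w_x$ times a function of $w_y$, both with values in $[0,1]$. By bilinearity and P3, the expectation changes by at most
$$ \max_{S\subseteq T_x,\ T\subseteq T_y}\frac{|g(S,T)|}{|T_x||T_y|}\leq\frac{8\eps|T_x|n+4n/\eps}{|T_x|\beta n}\leq\frac{12\eps}{\beta}. $$
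Two of the $w_x$ coincide with probability at most $f^2\eps^2$. So the desired event has probability at least $2^{-f^2}\rho-13f^2\eps/\beta>0$.
\end{proof}

The next lemma is the graph removal lemma (see \cite{CF}) followed by the Erd\H{o}s--Simonovits stability theorem \cite{Sim}. For $r=1$ the second step is just $\ex(n,F)=o(n^2)$.

\begin{lemma}[Stability]\label{lem:stab}
Let $\chi(F)=r+1\geq2$ and $\gamma>0$. There is $\rho>0$ such that the following holds for large $n$. Suppose $\Gamma$ has $n$ vertices and at least $t(n,r)$ edges, and a uniformly random map $V(F)\to V(\Gamma)$ is a homomorphism with probability less than $\rho$. Then $\Gamma$ differs from a copy of $T(n,r)$ on $V(\Gamma)$ in at most $\gamma^2n^2$ pairs.
\end{lemma}

The last two results are needed only for the induced game.

\begin{theorem}[Fox, Nenadov and Pham \cite{FNP}]\label{thm:FNP}
Let $G$ be a $(c,q)$-sparse graph on $N$ vertices with no induced copy of $M$. If $M$ is a tree, then $e(G)\leq CqN$. If $M$ is bipartite with all degrees at most $d$ on one side, then $e(G)\leq Cq^{1/d}N^{2-1/d}$. The constant $C$ does not depend on $q$ or $N$.
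\end{theorem}

\begin{theorem}[Koll\'ar, R\'onyai and Szab\'o \cite{KRS}]\label{thm:KRS}
For every prime $p$ and $d\geq2$ there is a graph on $p^d$ vertices with no $K_{d,d!+1}$ in which every degree is $(p^d-1)/(p-1)$ or one less.
\end{theorem}

\section{Proof of the upper bounds}\label{sec:upper}

We prove Theorem~\ref{thm:ind} and the bound $\tau_E(\pnf)\leq\frac12t(n,r)+O(n+\ex(n,\M))$ together. In the subgraph game, a \emph{copy} means a subgraph and $\xi=\ex(n,\M)$. In the induced game, a copy means an induced subgraph and $\xi=\ex^*(n,\M)$. Since $\M$ contains a bipartite graph, $\xi=o(n^2)$ in both cases (in the second by Theorem~\ref{thm:FNP}).

\medskip\noindent\textbf{The constants.} Let $f$ be the largest order of a member of $\F$, so that $r<f$. Fix $F_0\in\F$ with $\chi(F_0)=r+1$. Put
$$ \beta=\frac{4^{-f}}{2r},\qquad\delta=\frac{\beta}{6f^2},\qquad\gamma=\frac{\delta^{f^2}}{4f^2}. $$
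Take $\rho\leq\delta^{f^2}/2$ from Lemma~\ref{lem:stab} for $F_0$ and $\gamma$, and then $\eps$ as in Lemma~\ref{lem:count}. Finally put $L=\lceil4r/\eps^2\rceil$ and $p=\eps^2/16$, and choose an integer $D$ with $f(1-p^f)^D\leq p$.

\medskip
Enforcer follows Lemma~\ref{lem:strategy}. It suffices to prove that, at any moment when $A$ has no copy of a member of $\F$,
\begin{equation}\label{eq:goal}
 e(\Gamma)\leq t(n,r)+O(n+\xi).
\end{equation}
Indeed, $e(\Gamma)=2m-1$ after Avoider's $m$th move, and the right side of \eqref{eq:goal} is $\binom n2-\Omega(n^2)$, so the board does not run out first. Fix such a moment. We may assume that $e(\Gamma)\geq t(n,r)$.

\subsection{The partition}

Apply Lemma~\ref{lem:count} to $F_0$, with every $T_x=V$ and with $J$ the set of all pairs. As $A$ has no induced $F_0$, a random map from $F_0$ to $\Gamma$ is a homomorphism with probability less than $\rho$. By Lemma~\ref{lem:stab}, $\Gamma$ differs in at most $\gamma^2n^2$ pairs from a Tur\'an graph with classes $U_1,\ldots,U_r$.

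Call a vertex \emph{exceptional} if it lies in more than $\gamma n$ of these pairs. There are at most $2\gamma n$ exceptional vertices. An exceptional vertex is \emph{light} if its $\Gamma$-degree is at most $(1-1/r-\delta)n$. It is \emph{heavy} if it is not light and has at least $\delta n$ $\Gamma$-neighbors in every $U_i$. Let $Z$ be the set of heavy vertices.

Remove the light and heavy vertices. Move every other exceptional vertex to a class $U_i$ in which it has fewer than $\delta n$ $\Gamma$-neighbors. Such a vertex has at most $2\delta n+1$ $\Gamma$-non-neighbors outside $U_i$. Since $\gamma\leq\delta/4$, the resulting classes $V_1,\ldots,V_r$ have size at least $n/(2r)$, and every $v\in V_i$ satisfies
\begin{equation}\label{eq:deg}
 |N_\Gamma(v)\cap V_i|\leq3\delta n,\qquad|V_j\setminus N_\Gamma(v)|\leq3\delta n\quad(j\neq i).
\end{equation}

Let $\lambda\leq\delta n$ be the number of light vertices. Then
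$$ t(n,r)-t(n-\lambda,r)\geq\lambda(1-1/r)(n-\lambda)\geq\lambda(1-1/r-\delta)n, $$
which is at least the number of $\Gamma$-edges meeting light vertices. At most $t(n-\lambda,r)$ edges join different classes $V_i$. With P1, this gives
\begin{equation}\label{eq:sum}
\begin{split}
 e(\Gamma)&\leq t(n,r)+|Z|n+\sum_ie(\Gamma[V_i])\\
 &\leq t(n,r)+|Z|n+3\sum_ie(A[V_i])+\frac{2rn}{\eps}.
\end{split}
\end{equation}
It remains to show that $|Z|n$ and each $e(A[V_i])$ are $O(n+\xi)$.

\subsection{The heavy vertices}

\begin{claim}\label{cl:heavy}
Let $S\subseteq Z$ have size $L$. Let $F\in\F$ and $K\subseteq V(F)$ satisfy $\chi(F-K)\leq r$. Then some injection of $V(F)$ into $V$ maps $K$ into $S$ and preserves adjacency and non-adjacency, from $F$ to $A$, on all pairs not contained in $K$.
\end{claim}

\begin{proof}
Properly color $F-K$ with $1,\ldots,r$. Put $T_x=U_i$ if $x$ has color $i$, and $T_x=S$ if $x\in K$. Let $J$ consist of the pairs not contained in $K$, and choose the $w_x$ at random as in Lemma~\ref{lem:count}.

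Let $\pi$ be the proportion of vertices of $S$ that are $\Gamma$-adjacent to all $w_x$ with $x\notin K$. The vertices of $S$ are heavy, so $\mathbb{E}\pi\geq\delta^f$. By convexity, all pairs between $K$ and $V(F)\setminus K$ are mapped into $\Gamma$ with probability $\mathbb{E}\pi^{|K|}\geq\delta^{f^2}$. A given edge of $F-K$ is mapped outside $\Gamma$ with probability at most $4r^2\gamma^2$. So all edges of $F$ in $J$ are mapped into $\Gamma$ with probability at least $\delta^{f^2}-2f^4\gamma^2\geq\rho$, and Lemma~\ref{lem:count} applies.
\end{proof}

Take $K$ to be a color class of $F_0$. In the subgraph game, Claim~\ref{cl:heavy} gives $|Z|<L$. In the induced game, it shows that $A[Z]$ has no independent set of size $L$, and we distinguish two cases.

Suppose that $\M$ contains a split graph. Adding isolated vertices keeps a graph split, so some $F\in\F$ has a clique $K$ with $\chi(F-K)\leq r$. By Claim~\ref{cl:heavy}, $A[Z]$ has no clique of size $L$ either. Ramsey's theorem gives $|Z|<4^L$.

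Suppose that $\M$ contains no split graph. By P4, every set $S$ of size at least $q$ contains a vertex that is non-adjacent in $A$ to at least $|S|/8-1\geq|S|/9$ other vertices of $S$. Choosing such vertices repeatedly builds an independent set, so $|Z|<9^Lq$. Now consider the graph of all edges of $K_n$ that meet a fixed set of $\lfloor q/4\rfloor$ vertices. It is $(1/8,q)$-sparse, and all its induced subgraphs are split. Hence $\xi=\Omega(qn)$.

In every case, $|Z|n=O(n+\xi)$.

\subsection{The edges inside a class}

Fix $i$. We would like to extend a copy of a member of $\M$ in $V_i$ to a copy of a member of $\F$. This is not always possible: by pairing edges, Avoider can, for instance, keep the neighborhoods of two vertices disjoint. We use P2 to show that all obstructions of this kind can be avoided at the cost of a constant factor.

For $Q\subseteq Y\subseteq V_i$ and $j\neq i$, put
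$$ T_j(Y,Q)=\{w\in V_j:N_A(w)\cap Y=Q\}. $$
Call $Y$ \emph{bad} if $|Y|\leq f$ and $|T_j(Y,Q)|<4^{-|Y|}|V_j|$ for some $j\neq i$ and $Q\subseteq Y$. Call $Y$ \emph{critical} if it is bad and has no bad proper subset. The empty set is not bad. In the next proof a small set $R$ encodes many critical sets, much like a fingerprint in the container method.

\begin{claim}\label{cl:cover}
Every $U\subseteq V_i$ with $|U|\geq L$ contains a vertex $z$ and a set $\phi(z)\subseteq U\setminus\{z\}$ of size at most $fD$ such that $\phi(z)$ meets every critical subset of $U$ containing $z$.
\end{claim}

\begin{proof}
Suppose not. For each $z\in U$ we can then greedily find a sequence of $D$ critical sets $Y\subseteq U$ containing $z$ whose \emph{petals} $Y\setminus\{z\}$ are pairwise disjoint. (Petals may be empty.)

Put each vertex of $U$ into a set $R$ independently with probability $p$. For a given $z$, the probability that none of its petals lies in $R$ is at most $(1-p^f)^D\leq p/f$. For each such $z$, add one of its petals to $R$. The expected final size of $R$ is at most $2p|U|$. We may therefore fix $R$ with $|R|\leq2p|U|$ and, for every $z\in U$, a critical set $Y_z\ni z$ with $Y_z\setminus\{z\}\subseteq R$.

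Let $j$ and $Q$ witness that $Y_z$ is bad, and put $T_z=T_j(Y_z\setminus\{z\},Q\setminus\{z\})$. Since $Y_z\setminus\{z\}$ is not bad,
$$ |T_z|\geq4^{1-|Y_z|}|V_j|\geq\beta n\qquad\text{and}\qquad|T_j(Y_z,Q)|<|T_z|/4. $$
So $|N_A(z)\cap T_z|$ is either less than $|T_z|/4$ or more than $3|T_z|/4$. By \eqref{eq:deg},
$$ |g(\{z\},T_z)|=\big|\,2|N_A(z)\cap T_z|-|N_\Gamma(z)\cap T_z|\,\big|\geq\frac{|T_z|}2-3\delta n\geq\frac{\beta n}4. $$

Choose $U'\subseteq U$ with $|U'|\geq|U|/2$ on which $g(\{z\},T_z)$ has constant sign. Consider the list consisting of $V_1,\ldots,V_r$ and of $N_A(y)$ and $V\setminus N_A(y)$ for $y\in R$. Its length is at most $r+4p|U|\leq\eps^2|U|/2\leq\eps^2|U'|$. Each $T_z$ is disjoint from $U'$ and is an intersection of at most $f$ sets from the list. Since $|U'|\geq\eps^{-2}$, property P2 gives $\beta n|U'|/4\leq3\eps n|U'|$. This contradicts $\eps<\beta/12$.
\end{proof}

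Start with $U=V_i$, and repeatedly delete a vertex $z$ given by Claim~\ref{cl:cover}, recording $\phi(z)$, until fewer than $L$ vertices remain. Let $V_i'$ be the set of deleted vertices. If $Y\subseteq V_i'$ is critical and $z$ is its first deleted vertex, then $\phi(z)$ meets $Y$.

Now let $R$ be a uniformly random subset of $V_i$, and put
$$ W=\{z\in R\cap V_i':\phi(z)\cap R=\emptyset\}. $$
Then $W$ contains no critical set, and hence no bad set. All but at most $(L+fD)n$ edges $yz$ of $A[V_i]$ satisfy $y,z\in V_i'$, $y\notin\phi(z)$ and $z\notin\phi(y)$. Each of these lies inside $W$ with probability at least $4^{-fD-1}$. So we may fix $W$ with
\begin{equation}\label{eq:W}
 e(A[V_i])\leq4^{fD+1}e(A[W])+(L+fD)n.
\end{equation}

\begin{claim}\label{cl:extend}
$A[W]$ contains no copy of a member of $\M$.
\end{claim}

\begin{proof}
Suppose that $M\in\M$ arises from $F\in\F$ and $S\subseteq V(F)$, and has a copy with vertex set $Y\subseteq W$. Identify $V(M)$ with $Y$ and put $H=F-Y$. Properly color $F-S$ with the colors $j\neq i$. If $x$ has color $j$, put $T_x=T_j(Y,N_F(x)\cap Y)$. This set has size at least $\beta n$, because $Y$ is not bad. If $x\in S\setminus Y$, then $x$ is isolated in $F[S]$, and we let $T_x$ be the set of vertices of $V_i\setminus Y$ with no $A$-neighbor in $Y$. By \eqref{eq:deg}, this set has size at least $n/(2r)-f(3\delta n+1)\geq\beta n$.

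For every edge $xy$ of $H$, the sets $T_x$ and $T_y$ lie in different classes. By \eqref{eq:deg}, a random pair from $T_x\times T_y$ is outside $\Gamma$ with probability at most $3\delta/\beta=1/(2f^2)$. So all edges of $H$ are mapped into $\Gamma$ with probability at least $1/2\geq\rho$. Lemma~\ref{lem:count}, with $J$ the set of all pairs, gives an induced copy of $H$ in $A$ with each $x$ in $T_x$. Together with $Y$ it forms a copy of $F$, a contradiction.
\end{proof}

Claim~\ref{cl:extend} gives $e(A[W])\leq\xi$. In the subgraph game this uses that the members of $\M$ have no isolated vertices, and in the induced game it uses P4. By \eqref{eq:W} we get $e(A[V_i])=O(n+\xi)$. Now \eqref{eq:sum} gives \eqref{eq:goal}, and both upper bounds follow. \qed

\section{Proof of the lower bounds}\label{sec:lower}

Most of Avoider's strategies end in the same way. At some turn of hers, she fixes a graph $G\supseteq A$ and from then on claims free edges of $G$ for as long as there are any. We say that she \textbf{fills} $G$. Since she started the game, by the time $G$ is full she has made at least $e(G\cup B)/2$ moves in total, all of them in $G$.

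\subsection{The subgraph game}

The first lemma adapts the strategy of \cite{HKSS} for staying bipartite.

\begin{lemma}\label{lem:linear}
For $r\geq2$ and large $n$, Avoider can keep her graph $r$-colorable for at least $\frac12t(n,r)+\frac{n}{8r}-\frac12$ moves.
\end{lemma}

\begin{proof}
Let $C$ be the set of endpoints of claimed edges. After each round, Avoider has a two-coloring of $C$ that is proper for $A$. If some free edge joins vertices of $C$ of different colors, she claims one. Otherwise she claims an edge $uv$ with $u,v\notin C$. Let $xy$ be Enforcer's reply.

Whenever $C$ grows, she can extend the coloring so that it stays proper for $A$ and $xy$ is monochromatic. This is clear if her own edge was inside $C$, since then $x$ or $y$ is new. Suppose that she claimed $uv$. If $x$ and $y$ were both colored already, then they have the same color, since $xy$ was free at her turn. Otherwise she first gives $x$ and $y$ the same color. At least one of $u,v$ is still uncolored, so she can then give $u$ and $v$ different colors.

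Each round adds at most four vertices to $C$. She stops after the first round with $|C|\geq\lfloor n/r\rfloor-3$. At that point $B$ has at least $|C|/4\geq n/(4r)-1$ monochromatic edges. Since $|C|\leq\lfloor n/r\rfloor$, the two color classes extend to classes of a Tur\'an graph $G=T(n,r)$. She fills $G$, and $e(G\cup B)\geq t(n,r)+n/(4r)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Placing a graph with no member of $\M$ inside a largest class of $T(n,r)$ creates no member of $\F$. Averaging over sets of $\lceil n/r\rceil$ vertices therefore gives
$$ \ex(n,\F)-t(n,r)\geq\ex(\lceil n/r\rceil,\M)\geq\frac{\ex(n,\M)}{2r^2}. $$
By \eqref{eq:trivial} and Lemma~\ref{lem:linear}, the difference $\tau_E(\pnf)-\frac12t(n,r)$ is $\Omega(n+\ex(n,\F)-t(n,r))$. By Section~\ref{sec:upper}, it is $O(n+\ex(n,\M))$. So all three quantities have the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
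Let $c=\lceil2/\eta\rceil$. Let $\F$ consist of all graphs with $v\geq1$ vertices and at least $t(v,r)+cv$ edges. No member is $r$-colorable, and $T(v,r+1)\in\F$ for large $v$. Clearly $t(n,r)\leq\ex(n,\F)<t(n,r)+cn$.

Put $v_0=\lceil\ln^2n\rceil$. Let $G'$ be a random graph on one class of $T(n,r)$, with edge probability $n^{-\eta}$. The probability that, for some $1\leq v\leq v_0$, some $v$ vertices span at least $cv$ edges of $G'$ is at most $\sum_{v=1}^{v_0}(nv^{2c}n^{-\eta c})^v=o(1)$. Fix $G'$ with $\Omega(n^{2-\eta})$ edges and with no such set. By averaging, any $v>v_0$ vertices span at most $2cv^2/v_0$ edges of $G'$. Let $G=T(n,r)\cup G'$.

Avoider plays as Balancer on the board $E(G)$. She uses the sets $E(G[S])$ for nonempty $S\subseteq V$, with $\mu=1/4$ and $p=n^{-2|S|}$. If Enforcer's move is not a legal move of this auxiliary game, she assigns to him an arbitrary element that is still free in it. In this way she makes at least $e(G)/2$ moves.

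Let $|S|=v$. If $v\leq v_0$, then $e(A[S])\leq e(G[S])<t(v,r)+cv$. If $v>v_0$, then Lemma~\ref{lem:balance} gives
$$ e(A[S])\leq\tfrac58e(G[S])+O(v\ln n)\leq\tfrac58t(v,r)+O(v^2/\ln n)<t(v,r). $$
So $A$ contains no member of $\F$ during these moves.
\end{proof}

\subsection{The induced game}

The logarithms come from cliques, which Avoider builds by the usual method of nested neighborhoods. She has to do this without creating a forbidden induced subgraph on the way.

\begin{lemma}\label{lem:clique}
Let $a$ be large and $h=\lfloor(\ln a)/10\rfloor$. Suppose that Avoider is to move and that $S$ is a set of $a$ vertices spanning no claimed edge. In at most $ha$ moves, all inside $S$, she can build a clique of order $h$ that meets every edge of $A[S]$, keeping $A[S]$ split at all times.
\end{lemma}

\begin{proof}
Put $C_1=S$. At the start of stage $i\leq h$ she has a clique $\{v_1,\ldots,v_{i-1}\}$ meeting all edges of $A[S]$, and a set $C_i\subseteq S$ of common neighbors of this clique with $|C_i|\geq3^{1-i}a\geq a^{4/5}$. Enforcer has at most $ha$ edges in $S$, so some $v_i\in C_i$ has at most $2ha^{1/5}$ $B$-neighbors in $C_i$. Avoider claims free edges from $v_i$ to $C_i$ while there are any. She gets at least $(|C_i|-1-2ha^{1/5})/2\geq|C_i|/3$ of them, and their other ends form $C_{i+1}$. The stage takes at most $a$ moves. Throughout it, every edge of $A[S]$ meets the clique $\{v_1,\ldots,v_i\}$.
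\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In (a) we have $K_2\in\M$, so $\ex^*(n,\M)=0$, and Theorem~\ref{thm:ind} and Lemma~\ref{lem:linear} give the result. The upper bounds in (b), (c) and (d) follow from Theorems~\ref{thm:ind} and~\ref{thm:FNP}. For (b), note that every forest is an induced subgraph of a tree. For (d), note that $K_{d,s}\in\M$.

For the lower bounds, fix a Tur\'an graph $T(n,r)$ on $V$ and a class $U$ of size $m=\lceil n/r\rceil$. Avoider will claim only edges of $T(n,r)$ and edges inside $U$. An induced member of $\F$ in $A$ then yields an induced member of $\M$ in $A[U]$.

\medskip\noindent\textbf{The lower bound in (b).} Avoider applies Lemma~\ref{lem:clique} to $U$, obtaining a clique $K$ of order $\Omega(\log n)$. She then fills the union of $T(n,r)$ and the set of all edges inside $U$ that meet $K$. This graph has $t(n,r)+\Omega(n\log n)$ edges. The graph $A[U]$ is always split, so it has no induced member of $\M$.

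\medskip\noindent\textbf{The lower bound in (d).} An $(r-1)$-colorable induced subgraph of $K_{d,s,\ldots,s}$ misses two whole classes. So every member of $\M$ contains an induced $K_{d,s}$, and it suffices to avoid an induced $K_{d,s}$ inside $U$. Following the construction of \cite{FNP} for a fixed host graph, we replace the vertices of an extremal graph by cliques. In the game, the edges spent on building the cliques must also be kept harmless. Put
$$ a=\lfloor m^{1/(4d)}\rfloor,\qquad h=\lfloor(\ln a)/10\rfloor,\qquad N=\lfloor m/(4h)\rfloor,\qquad s_0=d!+4d. $$

In the first phase, Avoider builds $N$ disjoint cliques of order $h$ by applying Lemma~\ref{lem:clique} $N$ times. Each time she chooses a set $S\subseteq U$ of size $a$ such that, in the current position,
\begin{itemize}
\item every vertex of $S$ has $\Gamma$-degree at most $4a$ and lies in none of the cliques already built;
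\item no two vertices of $S$ are adjacent in $B$ or within distance three in $A$.
\end{itemize}
The first condition keeps the maximum degree of $A$ at most $5a$. At most $2Nha\leq ma/2$ edges are claimed in this phase, so at most $m/4$ vertices have $\Gamma$-degree above $4a$. At most $m/4$ vertices lie in the cliques. Thus at least $m/2$ vertices satisfy the first condition. By the second condition, each chosen vertex rules out at most $160a^3$ vertices. Since $160a^4<m/2$, the set $S$ can be chosen greedily.

No induced $4$-cycle appears in this phase. Indeed, given a $4$-cycle of $A$, consider the last application of the lemma that contributed an edge to it, and let $S$ be the set used. If the cycle also had earlier edges, these would contain a path of length at most three between two vertices of $S$. So the whole cycle was built in that application, and it had a chord when it was completed, because $A[S]$ was split. In particular, no induced $K_{d,s}$ appears. Let $A_0$ be Avoider's graph at the end of the phase.

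By Theorem~\ref{thm:KRS} and Bertrand's postulate, after adding isolated vertices, there is a graph $H$ on $N$ vertices with no $K_{d,s_0}$, with $\Omega(N^{2-1/d})$ edges and with maximum degree at most $2N^{1-1/d}$. Identify its vertices with the $N$ cliques by a random bijection. Fix $x\in U$ and one of the cliques, $K$. At most $5a$ cliques meet $N_{A_0}(x)$. The probability that $K$ is $H$-adjacent to $s_0$ of them is at most
$$ \left(5a\cdot\frac{2N^{1-1/d}}{N-1}\right)^{s_0}\leq m^{-s_0/(2d)}<m^{-2}. $$
So we may fix a bijection for which this happens for no pair $x,K$.

Let $G$ be the union of $A_0$, of $T(n,r)$, and of all edges between $H$-adjacent cliques. In the second phase Avoider fills $G$. Suppose that at some moment $A[U]$ has an induced $K_{d,s}$, with sides $X$ of size $d$ and $Y$ of size $s$. Since $s\geq2^ds_0$, there is a set $Y'\subseteq Y$ of $s_0$ vertices with the same $A_0$-neighborhood $I$ in $X$. As $A_0$ has no induced $4$-cycle, $I\neq X$.

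Take any $x'\in X\setminus I$. The edges from $x'$ to $Y'$ are not in $A_0$, so they join $H$-adjacent cliques. The set $Y'$ is independent, so its vertices lie in $s_0$ different cliques, all $H$-adjacent to the clique of $x'$. If $I$ contains a vertex $x$, then all these cliques meet $N_{A_0}(x)$, contrary to the choice of the bijection. If $I$ is empty, then the vertices of $X$ lie in $d$ different cliques, and $H$ contains $K_{d,s_0}$. This is again a contradiction.

Hence $\sigma(n)\geq\frac12h^2e(H)=\Omega(h^{1/d}n^{2-1/d})$. Since $h=\Theta(\log n)$, the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Any bound on induced Tur\'an numbers of $(c,q)$-sparse graphs can be substituted into Theorem~\ref{thm:ind}. For instance, Ding, Gao, Liu, Luan and Sun \cite{DGLLS} proved that a $(c,q)$-sparse graph on $N$ vertices with no induced $C_{2\ell}$ has $O(q^{1-1/\ell}N^{1+1/\ell})$ edges. So $\sigma(n)=O(n^{1+1/\ell}(\log n)^{1-1/\ell})$ whenever $C_{2\ell}\in\M$.

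We have not determined the order of $\sigma(n)$ for every finite family. For the octahedron, our results place it between $n^{3/2}$ and $n^{3/2}\sqrt{\log n}$. We do not know whether the second terms of the two games always agree up to a power of $\log n$.

Finally, our proofs do not give the constant in Theorem~\ref{thm:main}. It would be interesting to know whether the triangle game lasts $n^2/8+(c+o(1))n$ rounds for some constant $c$.

\end{document}
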